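\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cI}{{\cal I}}
\begin{document}

\title{A chiral Standard Model generation\\ from\\
nonrelativistic quantum phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linearization $D={\bf A}\cdot{\bf p}+{\bf B}\cdot{\bf x}$ of
${\bf x}^2+{\bf p}^2$ is known to give the charges and colours of the
Harari-Shupe model when all oscillator excitations are discarded. We show
that it gives a complete chiral generation when they are kept. The $U(3)$
symmetry of $D$ and the colour-singlet part of a reflection in phase space
generate exactly the group $(SU(3)\times SU(2)\times U(1))/Z_6$. Under this
group the whole Hilbert space splits into the fifteen Weyl fermions of one
generation and vector-like weak singlets, to which $D$ gives invariant
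masses. Weak isospin acts on one chirality only, because colour forbids it
to act on excited states. On the fifteen states $D$ is the Yukawa coupling
of one Higgs doublet, and the neutrino is its only zero mode. No Clifford
generator and no copy of the spinor space is added.
\end{abstract}

\section{Introduction}

One generation of the Standard Model (SM) consists of fifteen left-handed
Weyl fermions. In the normalization in which electric charge equals
$I_3+Y_W/2$, they form the representation
\begin{equation}
\label{gen}
({\bf 1},{\bf 2})_{-1}\oplus({\bf 3},{\bf 2})_{1/3}\oplus
(\bar{\bf 3},{\bf 1})_{2/3}\oplus(\bar{\bf 3},{\bf 1})_{-4/3}\oplus
({\bf 1},{\bf 1})_{2}
\end{equation}
of $G_{SM}=(SU(3)\times SU(2)\times U(1))/Z_6$ (see \cite{BH}). Both the
group and the representation are taken from experiment. Harari and Shupe
\cite{HS} accounted for the charges and colours by means of ordered triples
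of two rishons, a neutral $V$ and a $T$ of charge $1/3$.

\.Zenczykowski \cite{Z} showed that this pattern does not need subparticles.
It arises when the phase-space invariant ${\bf x}^2+{\bf p}^2$ is linearized
with $8\times 8$ matrices and the oscillator is put in its ground state. The
electroweak structure was not obtained. As stated in \cite{Z}, the $U(1)$
and $SU(2)$ found there do not form a direct product, and the SM pattern of
parity violation is not reproduced. Indeed, eight states leave no room for
the weak singlets of Eq.~(\ref{gen}). The restriction to the ground state is
a further assumption, which is retained in the later review \cite{Zrev}.

Other algebraic approaches meet the same shortage of states. Three fermionic
oscillators give colour and electric charge \cite{osc}. Krasnov \cite{K},
following Dubois-Violette, Todorov and Drenska, characterized $G_{SM}$ by
its action on $\mathbb{R}^{16}=\mathbb{C}^8$, but this space holds the
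doublets only. Complete generations have been obtained by supplying more
structure. Furey \cite{F} adds two fermionic oscillators, whose $SU(2)$
symmetry acts on a single chirality. The resulting ten-generator Clifford
algebra also underlies recent models with Higgs fields and with three
families \cite{FH,G}. Stoica \cite{S} uses all eight ideals of the
six-generator algebra. In noncommutative geometry one selects a finite
algebra, a module and a Dirac operator \cite{CL,CC}. One may also use zero
modes of suitably twisted Dirac operators on internal K\"ahler manifolds
\cite{DN,K2}.

We shall show that the missing states are already present in the Hilbert
space $\cH=L^2(\mathbb{R}^3)\otimes\mathbb{C}^8$ on which the operator
$D={\bf A}\cdot{\bf p}+{\bf B}\cdot{\bf x}$ of \cite{Z} acts. Let $G$ be the
group generated by the $U(3)$ symmetry of $D$ and by the exponentials of all
bounded antilinear operators that commute with ${\bf A}$, ${\bf B}$ and
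$SU(3)$. We prove the following.
\begin{itemize}
\item[(i)] {\it $G$ is isomorphic to $G_{SM}$} (Sections 4 and 5).
\item[(ii)] {\it With the complex structure given by the volume element of
the Clifford algebra, $\cH=\cK\oplus E\oplus\bar E$. Here $\cK$ is the
generation (\ref{gen}), $E$ consists of weak singlets, and $D$ is a
$G$-invariant invertible mass operator on $E\oplus\bar E$} (Section 6).
\item[(iii)] {\it $\cK$ is exactly the set of states in which the rishon
charge along every direction takes only the values $0$ and $1/3$}
(Section 7).
\item[(iv)] {\it On $\cK$, $D$ is the Yukawa coupling of one Higgs doublet,
taken at a vacuum value that breaks $G$ to $U(3)$} (Section 8).
\end{itemize}
Section 9 shows in what sense the group and the assignment of handedness are
unique. To our knowledge, the weak singlets, their decoupling from $SU(2)$
and the Higgs doublet have not previously been derived from this operator.

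\section{Phase space as a space of labels}

We treat $\cH$ as the space of internal labels of fermion fields, and $D$ as
their mass operator. Lorentz spin is carried by the fields and is not derived
here. The use of an internal Dirac operator as a mass matrix, with its
grading read as handedness and its off-diagonal part as the Higgs field, is
borrowed from noncommutative geometry \cite{CL}.

With this reading there is no need to forbid excitations. Fermions that
occur in conjugate pairs admit gauge-invariant masses and may be arbitrarily
heavy, while unpaired ones stay massless until the symmetry is broken
\cite{Georgi}. The question to ask is therefore which part of $\cH$ is
unpaired.

This reading and the definition of $G$, motivated in Section 4, are our
physical assumptions. The rest is calculation.

\section{The linearized invariant and its $U(3)$ symmetry}

Let $[x_k,p_l]=i\delta_{kl}$. We use the anticommuting matrices of \cite{Z},
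\begin{equation}
A_k=\sigma_k\otimes\sigma_0\otimes\sigma_1,\qquad
B_k=\sigma_0\otimes\sigma_k\otimes\sigma_2 ,
\end{equation}
which generate all complex $8\times8$ matrices, together with
\begin{equation}
B=iA_1A_2A_3B_1B_2B_3=\sigma_0\otimes\sigma_0\otimes\sigma_3 .
\end{equation}
The operators
\begin{equation}
a_k=\frac{1}{\sqrt2}(x_k+ip_k),\qquad f_k=\frac12(B_k+iA_k)
\end{equation}
are three bosonic and three fermionic annihilation operators. In their terms
\begin{equation}
\label{D}
D=\sqrt2\sum_k(f_k^\dagger a_k+a_k^\dagger f_k),\qquad
D^2=2N,\qquad N=\sum_k(a_k^\dagger a_k+f_k^\dagger f_k).
\end{equation}
Thus $D$ is the familiar supercharge of the supersymmetric oscillator
\cite{W}. Its kernel is spanned by the state $|0\rangle$ annihilated by all
$a_k$ and $f_k$. Identities involving $D$ will be understood on finite
combinations of oscillator states.

The charge and the partial hypercharges of \cite{Z} are
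\begin{equation}
Q=\frac16D^2=\frac13N,\qquad
Y_k=\frac13\,\sigma_k\otimes\sigma_k\otimes\sigma_3
=\frac13(2f_k^\dagger f_k-1),
\end{equation}
and $Y=Y_1+Y_2+Y_3$. An empty fermionic mode is the rishon $V$ and an
occupied one is $T$. From $27\,Y_1Y_2Y_3=-B$ we see that $B=(-1)^r$ on
states with $r$ occupied modes. Also $DB=-BD$.

Write $S^m$ and $\Lambda^r$ for the symmetric and exterior powers of
$\mathbb{C}^3$. Then
\begin{equation}
\cH=\bigoplus_{m\ge0}\cH_m,\qquad
\cH_m=S^m\otimes(\Lambda^0\oplus\Lambda^1\oplus\Lambda^2\oplus\Lambda^3),
\end{equation}
where $m$ counts bosonic quanta. Let $P_m$ project onto $\cH_m$. The eight
states of \cite{Z} span the ground level $\cH_0$, on which $Q=(1+Y)/2$. We
denote the four summands of $\cH_0$ simply by $\Lambda^r$.

For $u\in U(3)$, let $U(u)=S(u)\otimes\Lambda(u)$ be the unitary operator
that fixes $|0\rangle$ and transforms both $a_k^\dagger$ and $f_k^\dagger$
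as basis vectors of $\mathbb{C}^3$. It commutes with $D$, $B$ and $P_m$, and
it rotates the six matrices $A_k,B_k$ into real combinations of themselves.
The subgroup $SU(3)$ is colour, and $U(e^{i\theta})=e^{3i\theta Q}$.

\section{Reflections in phase space and weak isospin}

In \cite{Z} a change of weak isospin is associated with a reflection that
reverses the sign of $[x_k,p_l]$. No complex-linear operator on $\cH$ can
implement such a reflection, since it would have to turn $i$ into $-i$. We
therefore look for antilinear operators. Like the weak charges of the SM,
they should be colour singlets.

We first show that {\it a bounded antilinear operator $F$ which commutes
with colour and interchanges $V$ and $T$, in the sense that $FY_k=-Y_kF$,
vanishes on all excited states:}
\begin{equation}
\label{parity}
F=P_0FP_0 .
\end{equation}

Conjugation of $Y_1$ by colour transformations gives all the operators
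$Y_v=(2f_v^\dagger f_v-1)/3$, where $f_v^\dagger=\sum_kv_kf_k^\dagger$ and
$v$ is a unit vector in $\mathbb{C}^3$. Hence $F$ anticommutes with every
$Y_v$ and, being antilinear, commutes with every $iY_v$. Differences of the
projectors $vv^\dagger$ span the traceless Hermitian matrices over the real
numbers. It follows that $F$ commutes with
\begin{equation}
\rho(X)=\sum_{k,l}X_{kl}f_k^\dagger f_l,\qquad X\in su(3),
\end{equation}
and so with $1\otimes\Lambda(h)$ for all $h\in SU(3)$. As it commutes with
$U(h)$, it also commutes with $S(h)\otimes1$.

Under $S(h)\otimes1$ the level $\cH_m$ consists of eight copies of the
irreducible representation $S^m$. By Schur's lemma, the antilinear
intertwiner $P_{m'}FP_m$ is zero unless $S^{m'}$ is equivalent to the
complex conjugate of $S^m$. Equality of dimensions requires $m'=m$. On $S^m$
the eigenvalues of the generator ${\rm diag}(1,1,-2)$ extend from $-2m$ to
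$m$, while on the conjugate representation they extend from $-m$ to $2m$.
Thus $m=0$, which proves Eq.~(\ref{parity}). This equation will be the
source of parity violation.

On the ground level such an operator exists. Put $\epsilon=i\sigma_2$ and
\begin{equation}
j\,s=(\epsilon\otimes\epsilon\otimes\epsilon)\,\bar s,\qquad
s\in\mathbb{C}^8 .
\end{equation}
The map $j$ is antiunitary and $j^2=-1$. Since
$\epsilon\bar\sigma_k\epsilon^{-1}=-\sigma_k$ for $k=1,2,3$, it commutes
with $A_k$ and $B_k$, and anticommutes with $B$ and $Y_k$. Consequently
$jf_k=f_k^\dagger j$ and $j\Lambda^r=\Lambda^{3-r}$. For traceless
anti-Hermitian $X$,
\begin{equation}
j\rho(X)j^{-1}=\sum_{k,l}\bar X_{kl}f_kf_l^\dagger
=-\sum_{k,l}\bar X_{kl}f_l^\dagger f_k=\rho(X),
\end{equation}
so that $j$ commutes with colour. We identify $\cH_0$ with $\mathbb{C}^8$ by
means of the real Gaussian, and define $J$ to be $j$ on $\cH_0$ and zero on
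$\cH_0^\perp$.

Let us call a bounded antilinear operator a {\it flip} if it commutes with
$A_k$, $B_k$ and colour. A flip anticommutes with $Y_k=-iA_kB_k/3$, so
Eq.~(\ref{parity}) applies. On $\cH_0$ its product with $j^{-1}$ is linear
and commutes with all $8\times8$ matrices. Therefore {\it the flips are
exactly the operators $cJ$ with $c\in\mathbb{C}$.}

The operator $J$ has a direct meaning in phase space. Let $\Theta$ be
complex conjugation of wave functions, tensored with $j$. It implements the
reflection $({\bf x},{\bf p})\to({\bf x},-{\bf p})$ and commutes with
$A_k,B_k$. The average of $U(h)\Theta U(h)^{-1}$ over $SU(3)$ is a flip
which agrees with $j$ on $\cH_0$, and hence equals $J$. In other words, $J$
is the colour-singlet part of the reflection.

\section{Recovering the Standard Model group}

By definition, $G$ is generated by the operators $U(u)$ and $\exp(cJ)$. The
operators
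\begin{equation}
\label{quat}
\phi=\alpha P_0+\beta J,\qquad \alpha,\beta\in\mathbb{C},
\end{equation}
form a copy of the quaternions $\mathbb{H}$, in which we identify $\alpha$
with $\alpha P_0$. The conjugate quaternion $\bar\phi$ is the transpose of
$\phi$ with respect to the real scalar product
${\rm Re}\langle\cdot,\cdot\rangle$. Since $[J,iJ]=2iP_0$, the exponentials
of flips generate the group
\begin{equation}
W(q)=q+(1-P_0),\qquad q\in\mathbb{H},\quad |q|=1,
\end{equation}
which is $SU(2)$. It commutes with the original $SU(3)$, so the modification
of colour generators used in \cite{Z} is not needed.

For a complex number $z$ with $|z|=1$ we define
\begin{equation}
\label{Z}
Z(z)=U(z^2)\,W(z^{-3})=z^{2N-3P_0}.
\end{equation}
On $\cH_0$ one has $Z(e^{i\theta})=e^{3i\theta Y}$, and $iY$ commutes with
$j$. Hence $Z(z)$ commutes with $W(q)$ as well as with colour, and
\begin{equation}
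\label{pi}
\pi(h,q,z)=U(h)W(q)Z(z)=W(qz^{-3})\,U(z^2h)
\end{equation}
is a homomorphism from $SU(3)\times SU(2)\times U(1)$ into $G$. It is onto,
because every $u\in U(3)$ can be written as $z^2h$, and then
$U(u)=\pi(h,z^3,z)$.

On the excited states $W$ is trivial, so that
\begin{equation}
\label{excited}
\pi(h,q,z)=U(z^2h)\qquad\mbox{on }\cH_0^\perp .
\end{equation}
The action of $U(3)$ is faithful on $S^1\otimes\Lambda^0$. An element of the
kernel of $\pi$ therefore has $h=z^{-2}$, whence $z^6=1$, and
Eq.~(\ref{pi}) then gives $q=z^3$. Conversely, these six elements act
trivially by Eq.~(\ref{pi}). They also form the kernel of the standard map
$(h,q,z)\mapsto{\rm diag}(z^2h,z^{-3}q)$ into $SU(5)$, in which $q$ is
written as a $2\times2$ matrix. We conclude that
\begin{equation}
G\cong\frac{SU(3)\times SU(2)\times U(1)}{Z_6}\cong S(U(3)\times U(2)).
\end{equation}

\section{Recovering the chiral generation}

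The elements of $G$ preserve the norm, but not all of them commute with $i$.
They do all commute with the volume element
\begin{equation}
\cI=iB=-A_1A_2A_3B_1B_2B_3,\qquad \cI^2=-1 .
\end{equation}
Let $\cH^L$ be the real space underlying $\cH$, with $\cI$ as its imaginary
unit and with the scalar product
\begin{equation}
\label{scalar}
\langle\psi,\chi\rangle_L={\rm Re}\langle\psi,\chi\rangle
+i\,{\rm Re}\langle\cI\psi,\chi\rangle .
\end{equation}
It carries a unitary representation of $G$. In passing from $\cH$ to $\cH^L$
the subspace $B=+1$ is unchanged and the subspace $B=-1$ is conjugated. This
is the usual replacement of right-handed particles by left-handed
antiparticles, with $B$ as handedness.

On $\cH^L$ we define weak isospin and weak hypercharge by
$W(e^{i\theta})=\exp(2\theta\cI I_3)$ and
$Z(e^{i\theta})=\exp(3\theta\cI Y_W)$. Electric charge is $BQ$, because
$U(e^{i\theta})=\exp(3\theta\cI BQ)$. From Eq.~(\ref{Z}),
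\begin{equation}
\label{GMN}
I_3=\frac12BP_0,\qquad Y_W=B(2Q-P_0),\qquad BQ=I_3+\frac12Y_W .
\end{equation}
On the ground level $I_3$ and $Y_W$ reduce to the matrices $B/2$ and $YB$ of
\cite{Z}.

The ground level is not invariant under $D$, which maps it into $\cH_1$.
Since $D^2$ preserves it, the smallest $D$-invariant subspace containing it
is
\begin{equation}
\cK=\cH_0\oplus D\cH_0 .
\end{equation}
On $\Lambda^r$ we have $D^2=2r$. Hence $D\Lambda^0=0$, while for $r=1,2,3$
the space $D\Lambda^r$ is a second copy of the $U(3)$ representation
$\Lambda^r$, with the opposite value of $B$. Therefore
\begin{equation}
\dim\cK=8+7=15 .
\end{equation}
By Eqs.~(\ref{pi}) and (\ref{excited}), $\cK$ is invariant under $G$.

\begin{table}[t]
\caption{The fifteen states of $\cK$ as left-handed fermions. The rishon
content of coloured states is given up to ordering.}
\label{table1}
\begin{center}
\renewcommand{\arraystretch}{1.35}
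$\begin{array}{c|cc|cc|ccc}
 &\Lambda^0&\Lambda^3&\Lambda^2&\Lambda^1&D\Lambda^1&D\Lambda^2&D\Lambda^3\\
\hline
\mbox{rishons}&VVV&TTT&VTT&TVV&TVV&VTT&TTT\\
B&+1&-1&+1&-1&+1&-1&+1\\
BQ&0&-1&+\frac23&-\frac13&+\frac13&-\frac23&+1\\
I_3&+\frac12&-\frac12&+\frac12&-\frac12&0&0&0\\
Y_W&-1&-1&+\frac13&+\frac13&+\frac23&-\frac43&+2\\
\mbox{colour}&{\bf 1}&{\bf 1}&{\bf 3}&{\bf 3}&\bar{\bf 3}&\bar{\bf 3}&{\bf 1}\\
\hline
\mbox{field}&\nu_L&e_L&u_L&d_L&(d_R)^c&(u_R)^c&(e_R)^c
\end{array}$
\end{center}
\end{table}

The quantum numbers that follow from Eq.~(\ref{GMN}) are listed in
Table~\ref{table1}. For the colour row we call ${\bf 3}$ the representation
$\Lambda^2\mathbb{C}^3$, so that $\mathbb{C}^3=\bar{\bf 3}$, and we
conjugate whenever $B=-1$. The operator $J$ joins $\Lambda^0$ with
$\Lambda^3$ and $\Lambda^2$ with $\Lambda^1$, which gives the lepton and
quark doublets. The seven excited states are weak singlets. Thus {\it $\cK$,
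as a subspace of $\cH^L$, is exactly the generation (\ref{gen}).}

It remains to consider $\cK^\perp$. This space is invariant under $D$, $B$
and $G$, and it lies in $\cH_0^\perp$. By Eq.~(\ref{excited}) it consists of
weak singlets, and on it $D$ commutes with all of $G$. The eigenspaces $N=0$
and $N=1$ are $\Lambda^0$ and $\Lambda^1\oplus D\Lambda^1$, and both lie in
$\cK$. Hence $D^2\ge4$ on $\cK^\perp$. The operator $D/\sqrt{2N}$ is then a
$G$-equivariant isometry from the part $E$ of $\cK^\perp$ with $B=+1$ onto
the part with $B=-1$. It anticommutes with $\cI$, so the second part is the
conjugate of the first:
\begin{equation}
\label{split}
\cH^L=\cK\oplus E\oplus\bar E .
\end{equation}
{\it The unpaired content of the whole Hilbert space is one SM generation.}
In particular, the gauge anomalies cancel on $\cK$ as they do in the SM, and
they cancel pair by pair on the remaining states.

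\section{Rishons in an arbitrary frame}

Once excitations are allowed, a rishon could have a charge larger than
$1/3$. For a real unit vector $n$, the charge of the rishon along $n$ is
\begin{equation}
Q_n=\frac16(A_np_n+B_nx_n)^2=\frac13(a_n^\dagger a_n+f_n^\dagger f_n),
\end{equation}
where the subscript denotes the component along $n$. For any orthonormal
frame the three $Q_n$ commute and add up to $Q$. Let us say that $\psi$
obeys the Harari-Shupe rule if, for every $n$, it is a superposition of
eigenstates of $Q_n$ with eigenvalues $0$ and $1/3$. We now show that
{\it $\psi$ obeys this rule if and only if $\psi\in\cK$.}

On $\cH_0$ we have $3Q_n=f_n^\dagger f_n$, so the rule holds there. It holds
on $D\cH_0$ too, because $Q_n$ is a generator of $U(3)$ and commutes with
$D$.

Conversely, let $\psi$ obey the rule. Since $N$ commutes with every $Q_n$,
we may assume $N\psi=r\psi$, and we need only consider $r\ge1$. The
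operators $a_n^2$ and $a_nf_n$ lower $Q_n$ by $2/3$, so they annihilate
$\psi$. As this is true for all $n$,
\begin{equation}
a_ka_l\,\psi=0,\qquad (a_kf_l+a_lf_k)\,\psi=0 .
\end{equation}
The first condition gives $\psi=\chi_0+\sum_ka_k^\dagger\chi_k$ with
$\chi_0\in\Lambda^r$ and $\chi_k\in\Lambda^{r-1}$. The second then reads
$f_l\chi_k=-f_k\chi_l$. Put $\chi=r^{-1}\sum_lf_l^\dagger\chi_l$. Then
\begin{equation}
r\,f_k\chi=\chi_k-\sum_lf_l^\dagger f_k\chi_l
=\chi_k+\sum_lf_l^\dagger f_l\chi_k=r\,\chi_k .
\end{equation}
By Eq.~(\ref{D}), $\psi=\chi_0+D\chi/\sqrt2$, which belongs to $\cK$.

The states selected by the Harari-Shupe rule are therefore the same as those
left unpaired in Eq.~(\ref{split}). The rule need not be imposed.

\section{Phase-space interpretation of the Higgs doublet}

On $\cK$ the operator $D$ connects doublets with singlets, so it cannot
commute with $G$. To find how it transforms, let $D_\perp$ be equal to $D$
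on $\cK^\perp$ and to zero on $\cK$. For a quaternion (\ref{quat}) define
\begin{equation}
D(\phi)=\phi D+D\bar\phi+D_\perp .
\end{equation}
The first term maps $D\cH_0$ into $\cH_0$ and vanishes on $\cH_0$ and on
$\cK^\perp$. The second is its transpose. For the unit quaternion $P_0$ we
recover $D(1)=D$. Different $\phi$ give different operators, since
$P_0D(\phi)=\phi D$, $P_0D\ne0$, and nonzero quaternions are invertible on
$\cH_0$.

Let $g=\pi(h,q,z)$ and $t=U(h)Z(z)$. The operator $t$ commutes with all
quaternions, and we have $g=W(q)t$ and $U(z^2h)=tW(z^3)$. Because $\phi D$
vanishes on $\cH_0$, Eq.~(\ref{excited}) allows us to replace $g^{-1}$ on
its right by $U(z^2h)^{-1}$, which commutes with $D$. Thus
\begin{equation}
g\,\phi D\,g^{-1}=W(q)\,t\,\phi\,W(z^{-3})\,t^{-1}D=(q\phi z^{-3})\,D .
\end{equation}
Adding the transposed equation and the invariant term $D_\perp$, we obtain
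\begin{equation}
\label{higgs}
g\,D(\phi)\,g^{-1}=D(q\phi z^{-3}).
\end{equation}

With complex numbers acting from the right, $\mathbb{H}$ is $\mathbb{C}^2$.
Equation (\ref{higgs}) then says that $\phi$ transforms as
$({\bf 1},{\bf 2})_{-1}$. {\it It is the SM Higgs doublet,} written in its
conjugate form. The orbit of $D$ under $G$ is the three-sphere $|\phi|=1$.
The stabilizer of $D$ is given by $q=z^3$, and by Eq.~(\ref{pi}) it is
exactly the $U(3)$ of colour and electric charge from which we started.

The operator $D(\phi)$ is symmetric in the real scalar product and
anticommutes with $\cI$. Hence $\cI D(\phi)$ is symmetric as well, and
Eq.~(\ref{scalar}) shows that
\begin{equation}
M_\phi(\psi,\chi)=\langle D(\phi)\psi,\chi\rangle_L
\end{equation}
is a symmetric complex-bilinear form on $\cH^L$. This is what a mass matrix
of left-handed Weyl fields must be. By Eq.~(\ref{higgs}) it is invariant
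when $\psi$, $\chi$ and $\phi$ are transformed together. It consists of the
three SM Yukawa terms on $\cK$ and of Dirac masses on $E\oplus\bar E$. At
$\phi=1$ the electron and both quarks are massive. The neutrino is massless
and has no right-handed partner, because $D\Lambda^0=0$.

We do not obtain realistic masses. Taken literally, $D$ gives
$m_d:m_u:m_e=1:\sqrt2:\sqrt3$, and the vector-like states begin at the same
scale. These values are not fixed by the symmetry. One may multiply $D$ by
independent positive constants on the three spaces
$\Lambda^r\oplus D\Lambda^r$ and on $\cK^\perp$ without affecting the
derivation of Eq.~(\ref{higgs}). This gives arbitrary Yukawa couplings and
allows $E\oplus\bar E$ to be as heavy as one wishes.

\section{Uniqueness}

We have defined $G$ by generators, taken $B$ as handedness, and worked in
three dimensions. We now examine these three choices.

Consider all real-orthogonal transformations $O$ of $\cH$ with two
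properties. First, conjugation by $O$ acts on $A_k$, $B_k$ and on the colour
operators in the same way as conjugation by some $U(u)$. Second, $O$
commutes with $D$ on $\cK^\perp$, so that the masses of the paired states
are invariant. By Eqs.~(\ref{pi}) and (\ref{excited}), the elements of $G$
and the overall phases $e^{i\alpha}$ have both properties. We claim that
{\it every such $O$ equals $e^{i\alpha}g$ with $g\in G$.}

The operator $U(u)^{-1}O$ commutes with $A_k$, $B_k$ and colour, and so do
its linear and antilinear parts. The antilinear part is a flip. The linear
part acts on $L^2(\mathbb{R}^3)$ alone, and by Schur's lemma it is a
constant on each $S^m$. Hence
\begin{equation}
U(u)^{-1}O=q+\sum_{m\ge1}c_mP_m,\qquad q\in\mathbb{H},\quad |q|=|c_m|=1 .
\end{equation}
For $m\ge1$ the state $(a_1^\dagger)^mf_1^\dagger|0\rangle$ has
$Q_1=(m+1)/3$, so by Section 7 it lies in $\cK^\perp$. The operator $D$ maps
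it to $\sqrt2\,(a_1^\dagger)^{m+1}|0\rangle$, and the second property gives
$c_{m+1}=c_m$. If $e^{i\alpha}$ is the common value, then
$O=e^{i\alpha}U(u)W(e^{-i\alpha}q)$, as claimed.

On $\cH^L$ the overall phase is generated by $B$. Table~\ref{table1} gives
\begin{equation}
{\rm Tr}_{\cK}\,B=8-7=1,\qquad {\rm Tr}_{\cK}\,Y_W=0 .
\end{equation}
The first trace is the index of $D$. The mixed gravitational anomaly of a
generator is proportional to its trace on the unpaired states. Therefore
{\it $G$ is the largest connected anomaly-free group of transformations with
the two properties.} The extra generator may be taken to be $B(2Q-1)$, which
commutes with $G$. On $\cK$ it equals baryon number minus lepton number,
the familiar global symmetry of the SM.

Next, let $\cI'$ be any complex structure on the real space underlying $\cK$
which commutes with $G$ and anticommutes with $D$, as it must if $D$ is to
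be a Weyl mass matrix. It commutes with $\cI Y_W$, and hence with $Y_W^2$.
The five multiplets have different nonzero values of $Y_W^2$. So $\cI'$
preserves each multiplet and commutes with $\cI$ on it, and by Schur's lemma
it equals $\pm\cI$ there. Multiplets connected by $D$ must have the same
sign. This leaves one sign $s_\ell$ for the leptons and one sign $s_q$ for
the quarks. The $SU(2)^2\,U(1)$ anomaly is proportional to
$s_\ell\cdot(-1)+3s_q\cdot\frac13$, which vanishes only for $s_\ell=s_q$.
Thus {\it the only anomaly-free assignment of handedness on $\cK$ is the one
given by $B$, up to an overall exchange of left and right.}

Finally, let space have $d$ dimensions, so that there are $d$ oscillators of
each kind and $B=(-1)^r$ as before. The proof of Eq.~(\ref{parity}) goes
through for $d\ge3$, with the generator ${\rm diag}(1,\ldots,1,1-d)$. It
fails for $d\le2$, where every $S^m$ is self-conjugate under $SU(d)$. The
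antiunitary $j$ with $jf_k=f_k^\dagger j$ is unique up to a phase, and it
maps the empty state to the full one. Its square is a scalar, and
\begin{equation}
j^2|0\rangle=f_1\cdots f_d\,f_1^\dagger\cdots f_d^\dagger|0\rangle
=(-1)^{d(d-1)/2}|0\rangle,\qquad jB=(-1)^dBj .
\end{equation}
For $d\ge3$ the flips generate a compact group only if $j^2=-1$, and they
commute with $iB$ only if $d$ is odd. Both conditions hold precisely when
$d\equiv3\pmod 4$. Three is thus the lowest dimension in which the mechanism
works.

\section{Conclusions}

The linearization of ${\bf x}^2+{\bf p}^2$ in six-dimensional phase space
contains the representation theory of a complete SM generation. The ground
level of the oscillator, which gave the Harari-Shupe states in \cite{Z},
holds the weak doublets. Its image under $D$ holds the weak singlets, and
all other states are paired. The symmetry group is $G_{SM}$, including the
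quotient by $Z_6$, and $D$ itself is a vacuum value of the Higgs doublet.
This removes the restriction to unexcited states made in \cite{Z}, and it
supplies the commuting hypercharge and the SM pattern of parity violation
that were missing there.

The restriction of our representation to $\cH_0$ is the half-generation of
\cite{K}, and the description of weak isospin and of the Higgs field by
quaternions is known from \cite{CL,CC}. The new ingredient is the bosonic
oscillator. Its excited levels are complex representations of colour, so
they cannot support an antilinear, colour-singlet exchange of $V$ and $T$.
Since $D$ changes the level by one, the mass partner of each charged member
of a doublet has to be a singlet.

Our results concern symmetries and representations. We have not derived the
gauge principle, the Higgs potential, or the large scale that the
vector-like states would need. The index of $D$ is one, so the construction
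gives a single generation and does not explain why there are three. The
neutrino is massless, as in the minimal SM. We have also left open whether
the $SO(3)$ subgroup of colour should be identified with ordinary rotations,
as proposed in \cite{Z}. None of the above derivations depends on that
identification.

\end{document}
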